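# A short proof of the high-capillarity limit for large solutions of a non-conservative compressible two-fluid model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the non-conservative compressible two-fluid model with capillary pressure law $P^+-P^-=f(\alpha^-\rho^-)$ and large capillarity coefficient $\kappa$. Shou, Wu, Yao and Zhang proved that large critical data generate unique global solutions, which converge at an explicit rate to incompressible Navier–Stokes flows. We give a short proof of this theorem in every dimension $d\ge2$, with the same rates, endpoint included. It rests on three observations. First, a shift of the velocity turns the linear part into the heat operator plus a skew-adjoint operator. Second, the nonlinearity is a single bilinear form, up to a Lipschitz map of size $\kappa^{-1/2}$ that can be left out of the a priori estimates. Third, one linear estimate gives both uniqueness and, through finitely many contractions, existence. The same estimate also yields their decay theorem for derivatives of all orders.

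## 1. Introduction

### 1.1. Background

Mixtures such as gas and liquid in a pipeline are often modelled by giving each phase its own velocity and pressure. We consider one such model in $\mathbb R^d$, $d\ge2$:

$$
\begin{cases}
\partial_tR^\pm+\operatorname{div}(R^\pm u^\pm)=0,\\
R^\pm(\partial_tu^\pm+u^\pm\cdot\nabla u^\pm)+\alpha^\pm\nabla P^\pm(\rho^\pm)\\
\qquad=\operatorname{div}(2R^\pm\mathbb Du^\pm)+\kappa R^\pm\nabla\big(m(R^\pm)\Delta R^\pm+\tfrac12m'(R^\pm)|\nabla R^\pm|^2\big),\\
P^+(\rho^+)-P^-(\rho^-)=f(R^-).
\end{cases}\tag{1.1}
$$

Here $\alpha^\pm$ are the volume fractions, $\alpha^++\alpha^-=1$, $R^\pm=\alpha^\pm\rho^\pm$, and $\mathbb Du$ is the symmetric gradient. The laws $P^\pm,m,f$ are smooth, and $s_\pm^2:=(P^\pm)'>0$. As in [16], the equilibrium is $R^\pm=1$, $u^\pm=0$, and both $m(1)$ and the viscosity are normalized to one. Throughout, we assume the stability condition

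$$-\frac{s_-^2(1,1)}{\alpha^-(1,1)}<f'(1)<0.\tag{1.2}$$

For $f\equiv0$, Bresch, Desjardins, Ghidaglia and Grenier [5] constructed weak solutions, and Cui, Wang, Yao and Zhu [6] studied small strong solutions. For unequal pressures and no capillarity, small solutions were obtained by Evje, Wang and Wen [9] and, in critical spaces, by He, Li, Wu and Zhang [14]. Wu, Yao and Zhang [18] proved instability when $f'(1)>0$.

Large solutions can be obtained from dispersion, as in the low Mach number limit [7, 10]. Song [17] carried this out for one Korteweg fluid with large $\kappa$. Shou, Wu, Yao and Zhang [16] then treated (1.1), and to our knowledge theirs is the only available proof. It combines a hypocoercive Lyapunov functional, a bootstrap on three norms, Friedrichs approximation, compactness, and separate estimates for uniqueness. We reprove the results of [16] without these devices.

Section 2 proves the main theorem and can be read without Section 3, which treats decay. Appendix A contains the Besov space tools.

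### 1.2. Reformulation

Near the equilibrium, the constraints in (1.1) determine $\rho^\pm$ and $\alpha^\pm$ as smooth functions of $(R^+,R^-)$. Differentiating them gives

$$
\begin{pmatrix}\nabla P^+/\rho^+\\ \nabla P^-/\rho^-\end{pmatrix}
=\mathcal C^2\begin{pmatrix}\rho^-/\rho^+&1+\alpha^-f'/s_-^2\\ 1&\rho^+/\rho^--\alpha^+f'/s_+^2\end{pmatrix}
\begin{pmatrix}\nabla R^+\\ \nabla R^-\end{pmatrix},\qquad
\mathcal C^2=\frac{s_+^2s_-^2}{\alpha^-\rho^+s_+^2+\alpha^+\rho^-s_-^2}.
$$

Let $\beta=\begin{pmatrix}\beta_1&\beta_2\\ \beta_3&\beta_4\end{pmatrix}$ be this matrix, including the factor $\mathcal C^2$, at equilibrium. Then $\beta_1,\beta_3>0$ and $\det\beta=-\mathcal C^2f'(1)/\rho^+$. So (1.2) says that $\beta_2>0$ and $\det\beta>0$. Hence $\beta$ is symmetric and positive definite for the inner product

$$(g,h):=\beta_3\int g^+\cdot h^+\,dx+\beta_2\int g^-\cdot h^-\,dx.\tag{1.3}$$

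Following [3, 16, 17], set

$$\varepsilon=\kappa^{-1/2}\le1,\qquad \varepsilon n^\pm=\int_1^{R^\pm}\sqrt{m(r)/r}\,dr,\qquad a(\varepsilon n^\pm)=\sqrt{R^\pm m(R^\pm)}.$$

Write $n=(n^+,n^-)$ and $u=(u^+,u^-)$. Products are taken phase by phase, except when a $2\times2$ matrix acts. Since $m\Delta R+\frac12m'|\nabla R|^2=\varepsilon a\Delta n+\frac12\varepsilon^2|\nabla n|^2$, system (1.1) becomes

$$
\begin{cases}
\partial_tn+\varepsilon^{-1}a\operatorname{div}u=-u\cdot\nabla n,\\
\partial_tu-\Delta u-\nabla\operatorname{div}u+\varepsilon G\nabla n-\varepsilon^{-1}\nabla(a\Delta n)
=-u\cdot\nabla u+\frac12\nabla|\nabla n|^2+2\varepsilon a^{-1}\mathbb Du\,\nabla n,\\
(n,u)|_{t=0}=(n_0,u_0).
\end{cases}\tag{1.4}
$$

Here $a=a(\varepsilon n)$ and the matrix $G=G(\varepsilon n)$ are smooth, with $a(0)=1$ and $G(0)=\beta$. This is the perturbation system of [16]. The data may depend on $\kappa$. The limit $v=(v^+,v^-)$ solves, phase by phase,

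$$\partial_tv-\Delta v=-\mathcal P(v\cdot\nabla v),\qquad \operatorname{div}v=0,\qquad v(0)=v_0,\tag{1.5}$$

where $\mathcal P$ is the Leray projector. We put $\mathcal Q=\mathrm{Id}-\mathcal P$.

### 1.3. Main results

Let $\mathbb E=C_b(\mathbb R_+;\dot B^{d/2-1}_{2,1})\cap L^1(\mathbb R_+;\dot B^{d/2+1}_{2,1})$. Call $p$ *admissible* if

$$2<p<\infty\quad\text{and}\quad \tfrac d2-\tfrac dp\le1,\qquad\text{and set}\quad\delta=\tfrac14\big(\tfrac d2-\tfrac dp\big).$$

The distance to the incompressible flow is measured by

$$\mathcal D_p(n,u):=\|(\varepsilon n,\nabla n,\mathcal Qu)\|_{L^2(\mathbb R_+;\dot B^{d/p}_{p,1})}+\|\mathcal Pu-v\|_{\mathbb E}.$$

The theorems are numbered as in [16].

**Theorem 1.1.** *Let $d=2$. Suppose that $(\varepsilon n_0,\nabla n_0,u_0)$ is bounded in $\dot B^{d/2-1}_{2,1}$ uniformly in $\kappa$, and that $\mathcal Pu_0=v_0$. For all large $\kappa$, problem (1.4) has a unique global solution with $(\varepsilon n,\nabla n,u)\in\mathbb E$. It satisfies $\mathcal D_p(n,u)\le C_p\kappa^{-\delta}$ for every admissible $p$.*

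**Theorem 1.2.** *The same holds for $d\ge3$ if $\|v_0\|_{\dot B^{d/2-1}_{2,1}}$ is below a constant depending only on $d$.*

In both cases (1.5) has a solution $v\in\mathbb E$; see [8, Theorem 4.1] and [2, Chapter 5]. Both statements therefore follow from the main theorem.

**Theorem 1.3.** *Let $d\ge2$ and $M>0$. There are $\kappa_0,\eta_0>0$, depending only on $M$, $d$ and the laws $P^\pm,m,f$, with the following property. Let $v\in\mathbb E$ solve (1.5), let $\kappa\ge\kappa_0$, and assume*

$$\|(\varepsilon n_0,\nabla n_0,u_0)\|_{\dot B^{d/2-1}_{2,1}}+\|v\|_{\mathbb E}\le M,\qquad \eta:=\|\mathcal Pu_0-v_0\|_{\dot B^{d/2-1}_{2,1}}\le\eta_0.$$

*Then (1.4) has a unique global solution with $(\varepsilon n,\nabla n,u)\in\mathbb E$. This triple is bounded in $\mathbb E$ uniformly in $\kappa$, and for every admissible $p$,*

$$\mathcal D_p(n,u)\le C_{p,M}\,(\kappa^{-\delta}+\eta).\tag{1.6}$$

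**Remark 1.1.** Theorem 1.3 of [16] is the case $\eta\le\kappa^{-\delta}$ for a given $p$: enlarge $\kappa_0$ until $\kappa_0^{-\delta}\le\eta_0$. As in the explicit formula for $\kappa_0$ in [16], the threshold involves $\|v\|_{\mathbb E}$. Boundedness of $v$ in time is automatic, by Grönwall's lemma and the bound $\|v\cdot\nabla v\|_{\dot B^{d/2-1}_{2,1}}\lesssim\|v\|_{\dot B^{d/2-1}_{2,1}}\|v\|_{\dot B^{d/2+1}_{2,1}}$.

**Remark 1.2.** The introduction of [16] asks for $f\in C^3$, but the composition lemmas used there require smoothness, which we also assume. For $d\le3$, our proof of Theorem 1.3 works with $f\in C^3$ (Remark 2.1).

**Theorem 1.4.** *In Theorem 1.3, suppose also that $(\varepsilon n_0,\nabla n_0,u_0)$ is bounded in $\dot B^{\sigma_1}_{2,\infty}$ uniformly in $\kappa$, where $-\frac d2\le\sigma_1<\frac d2-1$. Then, uniformly in $\kappa\ge\kappa_0$,*

$$\|(\varepsilon n,\nabla n,u)(t)\|_{\dot B^\sigma_{2,1}}\le C_\sigma t^{-(\sigma-\sigma_1)/2}\qquad(t>0,\ \sigma>\sigma_1).$$

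*In particular, $\|D^\alpha(\varepsilon n,\nabla n,u)(t)\|_{L^2}\lesssim(1+t)^{-(|\alpha|-\sigma_1)/2}$ for $t\ge1$ and $|\alpha|>\sigma_1$.*

### 1.4. Strategies

(1) We replace $u$ by $w=u+\varepsilon\nabla n$. This is the linearization of the effective velocity of Bresch and Desjardins [4]; see also Jüngel [15]. The linear flow becomes the heat flow times a unitary group. Dissipation of the density is then immediate, and the dispersive bound reduces to Hölder's inequality in time.

(2) All terms of degree three or more carry a factor $\varepsilon$. We set them aside and prove a priori estimates only for a quadratic system.

(3) In the equation for $\mathcal Pw$ we write convection in vorticity form, so that no derivative falls on $\mathcal Qw$.

(4) We switch on the quadratic term in finitely many equal steps, each solved by contraction on all of $\mathbb R_+$. One further step restores the terms that were set aside.

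We take from [16, 17] the weights in (1.3), the diagonalization of $\beta$, the cancellation in Lemma 2.4, the use of Gross–Pitaevskii dispersion, and the comparison with $v$. The only result beyond textbook material used for Theorem 1.3 is the constant-coefficient Strichartz estimate (2.6) from [13], on which those papers also rely.

### 1.5. Notations

Put $s=\frac d2-1$, $B^\sigma=\dot B^\sigma_{2,1}$ and $Y=\dot B^{d/p}_{p,1}$, with $p$ admissible. Then $B^{s+1}\hookrightarrow Y\hookrightarrow L^\infty$. A subscript $j$ denotes the dyadic block $\dot\Delta_j$. For couples $U=(n,w)$ we define

$$\langle U,U'\rangle=\varepsilon^2(\beta n,n')+(\nabla n,\nabla n')+(w,w'),\qquad |U|=\langle U,U\rangle^{1/2},$$

$$\|U\|_\sigma=\sum_j2^{j\sigma}|U_j|\simeq\|(\varepsilon n,\nabla n,w)\|_{B^\sigma},\qquad \|U\|_Y=\|(\varepsilon n,\nabla n,w)\|_Y.$$

The *entries* of $U$ are the components of $(\varepsilon n,\nabla n,w)$. A divergence-free field $v$ is identified with $(0,v)$. Note that

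$$\|U\|_Y\lesssim\|U\|_{s+1}\le\|U\|_s^{1/2}\|U\|_{s+2}^{1/2}.\tag{1.7}$$

Let $X$ be the Banach space of couples with entries in $B^s$, normed by $\|\cdot\|_s$. For an interval $I$ starting at $t_0$, let $F(I)=L^1(I;X)$. Let $E(I)$ consist of the $U\in C_b(I;X)$ with

$$\|U\|_{E(I)}=\sup_I\|U\|_s+\int_I\|U\|_{s+2}\,dt<\infty.$$

We omit $I$ when $I=\mathbb R_+$. Constants never depend on $\varepsilon$, on $I$, or on the parameter $\tau$ below.

## 2. Proof of Theorem 1.3

### 2.1. Reduction to a quadratic system

Extend $a$ and $G$ smoothly from a neighbourhood of the origin, keeping $a\ge\frac12$. Since $\|\varepsilon n\|_{L^\infty}\lesssim\varepsilon\|U\|_s$, the extension has no effect on a given ball of $X$ once $\varepsilon$ is small. Write

$$a(\theta)=1+a_1\theta+a_2(\theta)\theta^2,\qquad G(\theta)=\beta+G_1[\theta]+G_2(\theta)[\theta,\theta].$$

For $A=(b,y)$ and $Z=(n,w)$, define

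$$\mathcal SZ=\varepsilon^{-1}\big(\operatorname{div}w,\ \nabla(\varepsilon^2\beta-\Delta)n\big),\qquad \mathcal L=\partial_t-\Delta+\mathcal S,$$

and $\mathcal B=\mathcal B_1+\mathcal B_2$, where

$$
\begin{aligned}
\mathcal B_1(A,Z)&=a_1\big(-b\operatorname{div}w,\ \nabla(b\Delta n)\big),\\
\mathcal B_2(A,Z)&=\big(-y\cdot\nabla n,\ -y\cdot\nabla w+\tfrac12\nabla(\nabla b\cdot\nabla n)-G_1[\varepsilon b]\nabla(\varepsilon n)\big).
\end{aligned}
$$

Integration by parts gives $\langle\mathcal SZ_j,Z_j\rangle=0$. Hence $e^{t(\Delta-\mathcal S)}$ multiplies $|Z_j|$ by at most $e^{-c4^jt}$. For $h\in F(I)$ and $Z(t_0)\in X$, Duhamel's formula thus gives the unique solution $Z\in E(I)$ of $\mathcal LZ=h$. We write $\mathcal L^{-1}h$ for the solution with $Z(t_0)=0$. The operator $\mathcal L^{-1}:F(I)\to E(I)$ is bounded.

**Lemma 2.1.** *We have*

$$\|\mathcal B_1(A,Z)\|_s\lesssim\|A\|_s\|Z\|_{s+2},\qquad \|\mathcal B_2(A,Z)\|_s\lesssim\|A\|_Y\|Z\|_{s+1}+\|Z\|_Y\|A\|_{s+1}.$$

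*In particular, $\mathcal B:E(I)\times E(I)\to F(I)$ is bounded.*

*Proof.* The first bound holds because $B^{s+1}$ multiplies both $B^s$ and $B^{s+1}$. Each entry of $\mathcal B_2(A,Z)$ is a sum of products of an entry of one argument with a first derivative of an entry of the other. So (A.1) gives the second bound. The last claim follows from (1.7). ∎

**Lemma 2.2.** *For $U=(n,w)$ with $w=u+\varepsilon\nabla n$, the equations (1.4) are equivalent to*

$$\mathcal LU=\mathcal B(U,U)+\varepsilon\mathcal R(U).\tag{2.1}$$

*The map $\mathcal R:E(I)\to F(I)$ is smooth and $\mathcal R(0)=0$. Each of its derivatives is bounded on bounded sets, uniformly in $\varepsilon$ and $I$.*

*Proof.* For $V=(n,u)$, the equations read

$$\partial_tV+\mathcal SV-(0,\Delta u+\nabla\operatorname{div}u)=\mathcal N(V):=\mathcal B(V,V)+\varepsilon\mathcal R_0(V),\tag{2.2}$$

$$\mathcal R_0(V)=\big(-a_2n^2\operatorname{div}u,\ \nabla(a_2n^2\Delta n)+2a^{-1}\mathbb Du\,\nabla n-G_2[n,\varepsilon n]\nabla(\varepsilon n)\big).$$

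Each term of $\mathcal R_0$ is a bilinear expression, bounded in $X$ by $C\|V\|_s\|V\|_{s+2}$, into which one coefficient is inserted. The coefficients are $na_2(\varepsilon n)$, $1/a(\varepsilon n)$ and $G_2(\varepsilon n)[n,\cdot]$. Up to additive constants, they are smooth maps of $n\in B^{s+1}$ into $B^{s+1}$, uniformly in $\varepsilon$ (Appendix A). So $\mathcal R_0$ has the stated properties.

Let $J(n,w)=(0,\nabla n)$. Then $\|JU\|_\sigma\le\|U\|_\sigma$, $U=V+\varepsilon JV$ and $V=U-\varepsilon JU$. Apply $\mathrm{Id}+\varepsilon J$ to (2.2). The term $\varepsilon J\mathcal SV=(0,\nabla\operatorname{div}u)$ cancels part of the viscosity, and $\mathcal SV=\mathcal SU-(\Delta n,0)$. Therefore

$$\mathcal LU+\varepsilon\Delta JU=(\mathrm{Id}+\varepsilon J)\mathcal N(V).$$

This is (2.1) with

$$\mathcal R(U)=\mathcal R_0(V)+J\mathcal N(V)-\mathcal B(JU,V)-\mathcal B(U,JU)-\Delta JU.\qquad∎$$

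**Remark 2.1.** Section 2 only needs $\mathcal R$ to be Lipschitz on bounded sets. For $d\le3$ this holds when $f\in C^3$. The only term affected is $H(\theta)\nabla\theta$, where $\theta=\varepsilon n$ and $H=G-\beta-G_1$. The function $H'$ is Lipschitz and vanishes at $0$. Since $0<d/4<1$, the description of Besov norms by first differences gives $\|H'(\theta)\|_{\dot B^{d/4}_{4,1}}\lesssim\varepsilon\|n\|_{B^{s+1}}$. By the mean value formula and (A.1) with $p=4$, this term has Lipschitz constant $O(\varepsilon)$ on bounded subsets of $E(I)$.

### 2.2. Uniform a priori estimates

Let $U_0=(n_0,u_0+\varepsilon\nabla n_0)$, so that $\|U_0\|_s\lesssim M$. By (1.5) and (A.1), $\mathcal Lv=(0,-\mathcal P(v\cdot\nabla v))$ satisfies $\|\mathcal Lv\|_F\lesssim M^2$. For $0\le\tau\le1$, consider

$$\mathcal LU=\tau\mathcal B(U,U)+(1-\tau)\mathcal Lv,\qquad U(0)=U_0.\tag{$Q_\tau$}$$

The forcing is chosen so that $v$ is the incompressible limit for every $\tau$.

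**Proposition 2.1.** *Every solution $U\in E$ of $(Q_\tau)$ satisfies*

$$\|U\|_E\le C_0(M+M^2)\exp\big(C_0\tau\|U\|_{L^2(Y)}^2\big).\tag{2.3}$$

*If $\|U\|_E\le K$, then for every admissible $p$,*

$$\mathcal D_p(U)\le C_{p,K,M}\,(\kappa^{-\delta}+\eta).\tag{2.4}$$

The next three subsections prove this.

### 2.3. Dissipative estimates

For $h,Z\in X$, put

$$\{h,Z\}=\sum_{j:\,Z_j\ne0}2^{js}\frac{|\langle h_j,Z_j\rangle|}{|Z_j|}.$$

This quantity is subadditive in $h$ and at most $\|h\|_s$.

**Lemma 2.3.** *Let $Z\in E(I)$ and $\mathcal LZ\in F(I)$. Suppose that $\{\mathcal LZ,Z\}\le\phi\|Z\|_{s+1}+\psi\|Z\|_s+\chi$, with nonnegative $\phi\in L^2(I)$ and $\psi,\chi\in L^1(I)$. Then*

$$\|Z\|_{E(I)}\le C\big(\|Z(t_0)\|_s+\|\chi\|_{L^1}\big)\exp\Big(C\int_I(\phi^2+\psi)\,dt\Big).$$

*Proof.* Since $\mathcal S$ is skew-adjoint,

$$\tfrac12\tfrac d{dt}|Z_j|^2+c4^j|Z_j|^2\le\langle(\mathcal LZ)_j,Z_j\rangle.$$

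Divide by $(|Z_j|^2+\iota)^{1/2}$, integrate, let $\iota\downarrow0$, and sum with weights $2^{js}$. This gives

$$\|Z(t)\|_s+c\int_{t_0}^t\|Z\|_{s+2}\le\|Z(t_0)\|_s+\int_{t_0}^t\{\mathcal LZ,Z\}.$$

By (1.7), $\phi\|Z\|_{s+1}\le\frac c2\|Z\|_{s+2}+C\phi^2\|Z\|_s$. Grönwall's lemma concludes the proof. ∎

The term $\mathcal B_1$ is of the same order as the viscosity, and its coefficient is not small. The following cancellation gains one derivative.

**Lemma 2.4.** *We have $\{\mathcal B(A,Z),Z\}\lesssim\|A\|_Y\|Z\|_{s+1}+\|Z\|_Y\|A\|_{s+1}$.*

*Proof.* Lemma 2.1 handles $\mathcal B_2$. For $\mathcal B_1$, integrate by parts. Since $(b\operatorname{div}w_j,\Delta n_j)=(b\Delta n_j,\operatorname{div}w_j)$, we obtain

$$
\begin{aligned}
\langle\dot\Delta_j\mathcal B_1(A,Z),Z_j\rangle={}&-a_1\big(\beta\dot\Delta_j(\varepsilon b\operatorname{div}w),\varepsilon n_j\big)\\
&+a_1\big([\dot\Delta_j,b]\operatorname{div}w,\Delta n_j\big)-a_1\big([\dot\Delta_j,b]\Delta n,\operatorname{div}w_j\big).
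\end{aligned}
$$

Now $\|\varepsilon n_j\|_{L^2}\lesssim|Z_j|$ and $\|(\Delta n_j,\operatorname{div}w_j)\|_{L^2}\lesssim2^j|Z_j|$. Estimates (A.1) and (A.2) therefore give $\{\mathcal B_1(A,Z),Z\}\lesssim\|A\|_Y\|Z\|_{s+1}$. ∎

Taking $A=Z=U$ and applying Lemma 2.3 with $\phi=C\tau\|U\|_Y$ and $\chi=\|\mathcal Lv\|_s$ proves (2.3).

### 2.4. Dispersive estimates

For $Z=(n,w)$, write $\Pi Z=(n,\mathcal Qw)$.

**Lemma 2.5.** *If $Z\in E$ and $\mathcal LZ\in F$, then*

$$\|\Pi Z\|_{L^2(Y)}\lesssim\kappa^{-\delta}\big(\|Z(0)\|_s+\|\mathcal LZ\|_F\big).\tag{2.5}$$

*Proof.* Define $r$ by $\frac2r=\frac d2-\frac dp$. Then $2\le r<\infty$ and $\varepsilon^{1/r}=\kappa^{-\delta}$. Let $H_\mu=\sqrt{-\Delta(\mu-\Delta)}$. For $d\ge2$, $2\le r\le\infty$, $2\le p<\infty$ and $\frac2r+\frac dp=\frac d2$, Theorem 2.1(ii) of [13] gives

$$\|e^{\pm itH_2}\varphi\|_{L^r(\mathbb R;\dot B^0_{p,2})}\lesssim\|\varphi\|_{L^2}.\tag{2.6}$$

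Use $\dot B^0_{p,2}\hookrightarrow L^p$. The dilation $(t,x)\mapsto(\frac\mu2t,\sqrt{\mu/2}\,x)$ replaces $H_2$ by $H_\mu$ without changing the constant. Rescaling time once more yields, uniformly in $\mu>0$,

$$\|e^{\pm itH_\mu/\varepsilon}\varphi\|_{L^r(L^p)}\lesssim\kappa^{-\delta}\|\varphi\|_{L^2}.$$

On the $j$-th block, $e^{t\Delta}$ has $L^p$ operator norm at most $Ce^{-c4^jt}$. Hölder's inequality in time, with $\frac12=\frac1r+(\frac12-\frac1r)$, gives

$$2^{jd/p}\|e^{t\Delta}e^{\pm itH_\mu/\varepsilon}\varphi_j\|_{L^2(\mathbb R_+;L^p)}\lesssim\kappa^{-\delta}2^{j(\frac dp-1+\frac2r)}\|\varphi_j\|_{L^2}=\kappa^{-\delta}2^{js}\|\varphi_j\|_{L^2}.\tag{2.7}$$

By Duhamel's formula and Minkowski's inequality, it suffices to prove (2.5) when $\mathcal LZ=0$. In an eigenbasis of $\beta$, this system splits into two copies in which $\beta$ is a number $\lambda>0$. For each copy, put $\mu=\lambda\varepsilon^2$ and

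$$\zeta=(\mu-\Delta)^{1/2}n+i(-\Delta)^{-1/2}\operatorname{div}w.$$

Then $(\partial_t-\Delta)\zeta=i\varepsilon^{-1}H_\mu\zeta$. The entries of $\Pi Z$ are recovered from $\zeta$ and $\bar\zeta$ by Fourier multipliers whose symbols are bounded uniformly in $\varepsilon$. These multipliers commute with the flow. So each entry is a sum of at most four terms $e^{t\Delta}e^{\pm itH_\mu/\varepsilon}\varphi$ with $\|\varphi_j\|_{L^2}\lesssim|Z_j(0)|$. Summing (2.7) over $j$ proves (2.5). ∎

For a solution of $(Q_\tau)$ with $\|U\|_E\le K$, Lemmas 2.1 and 2.5 give

$$\|\Pi U\|_{L^2(Y)}\lesssim\kappa^{-\delta}(M+M^2+K^2).\tag{2.8}$$

### 2.5. Estimates for the incompressible error

Let $z=\mathcal Pw-v$, so that $\|z(0)\|_s\lesssim\eta$. Put $\Omega(w)_{ik}=\partial_kw_i-\partial_iw_k$. Then

$$w\cdot\nabla w=\Omega(w)w+\tfrac12\nabla|w|^2,\qquad \Omega(w)=\Omega(z)+\Omega(v).$$

Apply $\mathcal P$ to the second equation of $(Q_\tau)$ and subtract (1.5). All gradients disappear, leaving

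$$(\partial_t-\Delta)z=-\tau\mathcal P\big(\Omega(z)w+\Omega(v)(z+\mathcal Qw)+G_1[\varepsilon n]\nabla(\varepsilon n)\big).$$

Since $\mathcal Sz=0$, estimate (A.1) gives

$$\|\mathcal Lz\|_s\le\phi\,\big(\|z\|_{s+1}+\|\Pi U\|_Y\big),\qquad \phi=C\big(\|U\|_{s+1}+\|v\|_{s+1}\big).$$

By (1.7), $\|\phi\|_{L^2}\lesssim K+M$. Lemma 2.3 with $\chi=\phi\|\Pi U\|_Y$ yields

$$\|z\|_E\le C_{p,K,M}\big(\eta+\|\Pi U\|_{L^2(Y)}\big).$$

Together with (2.8), this proves (2.4), and hence Proposition 2.1. ∎

### 2.6. Completion of the proof

Write $\mathcal L_AZ=\mathcal LZ-\mathcal B(A,Z)-\mathcal B(Z,A)$.

**Lemma 2.6.** *Let $\|A\|_{E(I)}\le K$. Every $Z\in E(I)$ with $\mathcal LZ\in F(I)$ satisfies*

$$\|Z\|_{E(I)}\le\Gamma_K\big(\|Z(t_0)\|_s+\|\mathcal L_AZ\|_{F(I)}\big).$$

*For each $h\in F(I)$, the problem $\mathcal L_AZ=h$, $Z(t_0)=0$ has a solution $\mathcal L_A^{-1}h\in E(I)$.*

*Proof.* Apply Lemma 2.4 to $\mathcal B(A,Z)$ and Lemma 2.1 to $\mathcal B(Z,A)$. This gives

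$$\{\mathcal LZ,Z\}\le C\|A\|_{s+1}\|Z\|_{s+1}+C\|A\|_{s+2}\|Z\|_s+\|\mathcal L_AZ\|_s,$$

and Lemma 2.3 yields the estimate.

For existence, consider the bounded operator $Tk=\mathcal B(A,\mathcal L^{-1}k)+\mathcal B(\mathcal L^{-1}k,A)$ on $F(I)$. We have $(\mathrm{Id}-\lambda T)k=\mathcal L_{\lambda A}\mathcal L^{-1}k$. The estimate for $\lambda A$ therefore gives

$$\|k\|_{F(I)}\le(1+CK\Gamma_K)\|(\mathrm{Id}-\lambda T)k\|_{F(I)}\qquad(0\le\lambda\le1).$$

By the method of continuity [11, Theorem 5.2], $\mathrm{Id}-T$ is onto. ∎

**Lemma 2.7.** *For every $K$ there is $\ell_0>0$ with the following property. Let $\tau\in[0,1]$ and $h\in F$, and let $A$ solve $\mathcal LA=\tau\mathcal B(A,A)+h$ with $\|A\|_E\le K$. Let $\mathcal H$ map the ball $\{\|U\|_E\le K+1\}$ into $F$, with supremum and Lipschitz constant at most $\ell\le\ell_0$. Then*

$$\mathcal LU=\tau\mathcal B(U,U)+h+\mathcal H(U),\qquad U(0)=A(0)$$

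*has a solution with $\|U-A\|_E\le2\Gamma_K\ell\le1$.*

*Proof.* We need $Z=U-A$ to be a fixed point of

$$Z\longmapsto\mathcal L_{\tau A}^{-1}\big(\tau\mathcal B(Z,Z)+\mathcal H(A+Z)\big).$$

On the ball of radius $2\Gamma_K\ell$, this map is bounded by $\Gamma_K\ell(1+C\Gamma_K^2\ell)$. Its Lipschitz constant is at most $\Gamma_K\ell(1+C\Gamma_K)$. For small $\ell_0$, it is a contraction of that ball. ∎

#### Existence

Fix $p=\frac{2d}{d-1}$. Since $U=\Pi U+(\mathcal Pw-v)+v$, we have $\|U\|_{L^2(Y)}\le C_1(M+\mathcal D_p(U))$. Set

$$K=C_0(M+M^2)\exp\big(C_0C_1^2(M+1)^2\big).$$

Choose $\kappa_0$ and $\eta_0$ so that (2.4), with $K+1$ in place of $K$, gives $\mathcal D_p(U)\le1$. Then (2.3) shows that, for any solution of any $(Q_\tau)$,

$$\|U\|_E\le K+1\quad\Longrightarrow\quad\|U\|_E\le K.\tag{2.9}$$

Problem $(Q_0)$ is linear, and its solution has norm at most $K$ by (2.3). Suppose that $(Q_\tau)$ has a solution of norm at most $K$, with $\tau\le1-1/N$. Apply Lemma 2.7 with

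$$\mathcal H(U)=\tfrac1N\big(\mathcal B(U,U)-\mathcal Lv\big).$$

This is allowed for an integer $N$ depending only on $K$ and $M$. We obtain a solution of $(Q_{\tau+1/N})$ of norm at most $K+1$, hence at most $K$ by (2.9). After $N$ steps we have a solution $A$ of $(Q_1)$ with $\|A\|_E\le K$.

Enlarge $\kappa_0$ and apply Lemma 2.7 once more, with $\tau=1$, $h=0$ and $\mathcal H=\varepsilon\mathcal R$. This gives a global solution $U$ of (2.1) with

$$U(0)=U_0,\qquad\|U\|_E\le K+1,\qquad\|U-A\|_E\le C_K\varepsilon.$$

Then $V=U-\varepsilon JU=(n,u)$ solves (1.4), and $\|V-A\|_E\le C_K\varepsilon$. For every admissible $p$, (1.7) gives

$$\mathcal D_p(V)\le\mathcal D_p(A)+C\|V-A\|_E.$$

Since $\varepsilon\le\kappa^{-\delta}$, estimate (2.4) for $A$ proves (1.6).

#### Uniqueness

Enlarge $\kappa_0$ a last time so that, on the ball of radius $K+2$ of any $E(I)$, the extension of $a$ and $G$ has no effect and

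$$\Gamma_{K+2}\,\mathrm{Lip}(\varepsilon\mathcal R)\le\tfrac12.\tag{2.10}$$

Two solutions $U,U'$ of (2.1) in this ball satisfy

$$\mathcal L_{(U+U')/2}(U-U')=\varepsilon\mathcal R(U)-\varepsilon\mathcal R(U').$$

Lemma 2.6 and (2.10) give

$$\|U-U'\|_{E(I)}\le2\Gamma_{K+2}\|(U-U')(t_0)\|_s.\tag{2.11}$$

Now let $U$ be the solution constructed above, and let $U'$ be any solution with the same data that lies in $E([0,T])$ for all $T$. The norm $\|U'\|_{E([0,T])}$ is continuous in $T$ and at most $K$ at $T=0$. As long as it is at most $K+2$, (2.11) gives $U'=U$ on $[0,T]$, so it is in fact at most $K+1$. Hence $U'=U$ for all time. This proves Theorem 1.3. ∎

## 3. Proof of Theorem 1.4

As in [12, 16], we propagate the low-regularity norm and interpolate. In place of high-order energy estimates we use the parameter trick of Angenent [1]. Constants may now depend on $M$ and on the bound for the data in $\dot B^{\sigma_1}_{2,\infty}$.

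### 3.1. Propagation of low regularity

**Lemma 3.1.** *The entries of $U(t)$ are bounded in $\dot B^{\sigma_1}_{2,\infty}$, uniformly in $t$ and $\kappa$.*

*Proof.* By (2.2), the triple $W=(\theta,\xi,u)=(\varepsilon n,\nabla n,u)$ solves

$$
\begin{gathered}
\partial_t\theta+\operatorname{div}u=\varepsilon\mathcal N_1,\qquad\partial_t\xi+\varepsilon^{-1}\nabla\operatorname{div}u=\nabla\mathcal N_1,\\
\partial_tu+\beta\nabla\theta-\varepsilon^{-1}\nabla\operatorname{div}\xi-\Delta u-\nabla\operatorname{div}u=\mathcal N_2,
\end{gathered}
$$

where $\mathcal N(V)=(\mathcal N_1,\mathcal N_2)$. The left side generates a semigroup of Fourier multipliers that does not increase $(\beta\theta,\theta)+(\xi,\xi)+(u,u)$. This semigroup is therefore uniformly bounded on $B^s$ and on $\dot B^{\sigma_1}_{2,\infty}$.

Every term on the right is either $h$ times a component of $W$, or $\nabla(hn)=\nabla(h\Delta^{-1}\operatorname{div}\xi)$, where $\|h\|_{B^{s+1}}\lesssim\|V\|_{s+2}$. Freezing the functions $h$, we write the right side as $\mathcal M(t)W$ with $\mathcal M(t)$ linear. On both spaces, the norm of $\mathcal M(t)$ is at most $C\|V(t)\|_{s+2}\in L^1(\mathbb R_+)$. For the second space this is (A.3) with $\sigma=\sigma_1$ and $\sigma=\sigma_1+1$.

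The Picard iterates of this linear equation converge to $W$ in $C_b(\mathbb R_+;B^s)$. They are bounded in $\dot B^{\sigma_1}_{2,\infty}$ by $C\|W(0)\|_{\dot B^{\sigma_1}_{2,\infty}}e^{C\|V\|_E}$. The same bound holds for $W$, and hence for the entries of $U$. ∎

### 3.2. Derivatives of arbitrary order

**Lemma 3.2.** *For all $k\in\mathbb N$ and $t>0$, we have $\|U(2t)\|_{s+k}\le C_kt^{-k/2}\|U(t)\|_s$.*

*Proof.* Let $I=[t,2t]$ and $\Phi(U)=\mathcal B(U,U)+\varepsilon\mathcal R(U)$. By (2.11) with $U'=0$, we have $\|U\|_{E(I)}\lesssim\|U(t)\|_s$. For $\omega\in\mathbb R^d$, set

$$U^\omega(t',x)=U\big(t',x+(t'-t)t^{-1/2}\omega\big).$$

This depends continuously on $\omega$ in $E(I)$. Since $\Phi$ commutes with translations,

$$\mathcal LU^\omega=\Phi(U^\omega)+t^{-1/2}\omega\cdot\nabla U^\omega,\qquad U^\omega(t)=U(t).\tag{3.1}$$

By (1.7) and the Cauchy–Schwarz inequality, $t^{-1/2}\nabla:E(I)\to F(I)$ is bounded uniformly in $t$. By Lemma 2.6, (2.10) and a Neumann series, $\mathcal L-\Phi'(U)$ with zero initial value has an inverse of norm at most $2\Gamma_{K+2}$. The implicit function theorem, applied to the Duhamel form of (3.1), shows that $\omega\mapsto U^\omega\in E(I)$ is smooth near $0$.

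Put $Z_\alpha=\partial_\omega^\alpha U^\omega|_{\omega=0}$. For $\alpha\ne0$ we have $Z_\alpha(t)=0$. Moreover, $(\mathcal L-\Phi'(U))Z_\alpha$ is a linear combination of terms

$$t^{-1/2}\partial_iZ_{\alpha'}\qquad\text{and}\qquad\Phi^{(l)}(U)(Z_{\alpha_1},\dots,Z_{\alpha_l}),\quad l\ge2,$$

in which all multi-indices are shorter than $\alpha$. Since $\|U\|_{E(I)}\le K+1$, induction gives $\|Z_\alpha\|_{E(I)}\le C_\alpha\|U\|_{E(I)}$. Finally, $Z_\alpha(2t)=t^{|\alpha|/2}\partial_x^\alpha U(2t)$. ∎

*Proof of Theorem 1.4.* Let $\gamma=\frac12(s-\sigma_1)$, $\vartheta=\gamma/(\gamma+\frac12)<1$ and $y(t)=t^\gamma\|U(t)\|_s$. Interpolating between Lemma 3.1 and Lemma 3.2 with $k=1$ gives

$$y(2t)\le Ct^\gamma\big(t^{-1/2}\|U(t)\|_s\big)^\vartheta=Cy(t)^\vartheta.$$

Since $y\le K+1$ on $(0,1]$, the function $y$ is bounded. Lemma 3.2 now gives $\|U(t)\|_{s+k}\le C_kt^{-(s+k-\sigma_1)/2}$ for every $k$. Interpolation with Lemma 3.1 covers all $\sigma>\sigma_1$. The $L^2$ bounds follow from $B^0\hookrightarrow L^2$. ∎

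## Appendix A. Technical lemmas in Besov spaces

Besides Bernstein's inequalities and the heat bound on dyadic blocks, we use the following facts from [2, Chapter 2].

* The space $B^{d/2}$ is an algebra, and
$$\|hg\|_{\dot B^\sigma_{2,\infty}}\lesssim\|h\|_{B^{d/2}}\|g\|_{\dot B^\sigma_{2,\infty}}\qquad(-\tfrac d2\le\sigma<\tfrac d2).\tag{A.3}$$
* If $\sigma=(1-\vartheta)\sigma'+\vartheta\sigma''$ with $\sigma'<\sigma''$ and $0<\vartheta<1$, then $\|g\|_{B^\sigma}\lesssim\|g\|_{\dot B^{\sigma'}_{2,\infty}}^{1-\vartheta}\|g\|_{\dot B^{\sigma''}_{2,\infty}}^{\vartheta}$.
* For smooth $H$, the map $\theta\mapsto H(\theta)-H(0)$ sends bounded sets of $B^{d/2}$ to bounded sets. This is [2, Theorem 2.61], whose proof is the same for vector-valued $\theta$. Applying it to the derivatives of $H$ and using Taylor's formula shows that the map is smooth, with each derivative bounded on bounded sets.

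The next estimates are also classical. We include a proof because the endpoint $p=\frac{2d}{d-2}$ is needed.

**Lemma A.1.** *For admissible $p$,*

$$\|gh\|_{B^s}\lesssim\|g\|_Y\|h\|_{B^s},\tag{A.1}$$

$$\sum_j2^{j(s+1)}\|[\dot\Delta_j,g]h\|_{L^2}\lesssim\|\nabla g\|_Y\|h\|_{B^s}\qquad(g\in B^{s+1}).\tag{A.2}$$

*Proof.* All norms are $\ell^1$ sums, so it suffices to treat one pair of blocks $g_k,h_l$. Put $\gamma_{kl}=2^{kd/p}\|g_k\|_{L^p}\,2^{ls}\|h_l\|_{L^2}$. For (A.1), we show that $\|g_kh_l\|_{B^s}\lesssim\gamma_{kl}$.

* If $k\le l-4$, the product has frequency about $2^l$, and $\|g_k\|_{L^\infty}\lesssim2^{kd/p}\|g_k\|_{L^p}$.
* If $l\le k-4$, it has frequency about $2^k$. With $\frac1q=\frac12-\frac1p$, we have $\|h_l\|_{L^q}\lesssim2^{ld/p}\|h_l\|_{L^2}$. This gives the bound $2^{(k-l)(s-d/p)}\gamma_{kl}$, and $s\le d/p$.
* If $|k-l|\le3$, Bernstein's inequality gives $\|\dot\Delta_j(g_kh_l)\|_{L^2}\lesssim2^{jd/p}\|g_k\|_{L^p}\|h_l\|_{L^2}$. Sum over $j\le l+C$, using $s+d/p>0$.

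For (A.2), we bound the contribution of the pair by $C2^k\gamma_{kl}$. If $k\le l-4$, only $|j-l|\le C$ contributes, and the mean value theorem gives

$$\|[\dot\Delta_j,g_k]h_l\|_{L^2}\lesssim2^{-j}\|\nabla g_k\|_{L^\infty}\|h_l\|_{L^2}.$$

If $k>l-4$, estimate the two terms of the commutator separately. The first contributes $\|g_kh_l\|_{B^{s+1}}\lesssim2^k\|g_kh_l\|_{B^s}\lesssim2^k\gamma_{kl}$. The second contributes at most $C2^l\gamma_{kl}\lesssim2^k\gamma_{kl}$. ∎
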